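# Exact branches of the anomalous fundamental diagram on ant trails

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ant walks faster on a trail that has been marked recently. In the standard cellular automaton for such traffic, simulations show that the average speed can rise with the density, but the theories of this effect are approximate. We prove the effect for the unmodified model on a ring of $L\to\infty$ cells, for all hopping probabilities $0<q<Q<1$ and evaporation probability $f\sim\lambda/L$ with any $\lambda>0$. The stationary state concentrates on two phases, one homogeneous and one with a single loose cluster, and we find the exact speed in each. At low density the cluster is selected, and its speed is strictly increasing. We also prove the transition predicted for $L\to\infty$ followed by $f\to0$.

## 1 Introduction

Cars obstruct one another, so they slow down as a road fills up. Ants also help one another, since each renews the pheromone that guides its followers. Chowdhury, Guttal, Nishinari and Schadschneider [1] modelled this by coupling the totally asymmetric simple exclusion process (TASEP) to an evaporating field. Simulations show a speed that is non-monotonic in the density, and coarsening into one "loose" cluster. The loose cluster approximation (LCA) of [2,3] accounts for this by assuming that such a cluster exists.

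Kunwar et al. [4] obtained a better description by replacing the model with a zero-range process (ZRP). Within that approximation they found a phase transition when $f\to0$ after $L\to\infty$. The same method had been used for the bus-route model [5], whose parallel version [6] is equivalent to the ant-trail model. An exact stationary measure is known for a variant with specially tuned neighbour-dependent rates, but that variant has no loose clusters [7]. Coexisting homogeneous and condensed phases have been established for ZRPs with size-dependent rates [8,9], using their product measures. For the original model no such measure is known, and we know of no proof of the anomaly.

Here we work directly with the original dynamics. As in the theory of step bunching [10], we describe an ant by the time since its predecessor passed. This turns the model into last-passage percolation with weights that depend on the passage times. We combine Johansson's estimates for geometric weights [11] with a comparison of transition costs in the manner of Freidlin and Wentzell [12].

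## 2 Definition of the model

A ring of $L$ cells carries $N\ge2$ ants, at most one per cell, and $M=L-N\ge1$ cells are empty. Each cell may be marked with pheromone. Let $0<q<Q<1$ and $0<f<1$. A time step has two stages, each applied in parallel.

*Stage I: Motion.* An ant whose target cell is empty enters it with probability $Q$ if it is marked, and $q$ otherwise.

*Stage II: Evaporation.* Occupied cells become marked. Each mark on an empty cell disappears with probability $f$.

Any configuration can be brought to a prescribed compact block with no free pheromone. The chain therefore has one closed class and a deterministic long-time speed $v$.

Unroll the ring so that ant $i$ follows ant $i-1$, and ant $i+N$ is ant $i$ one lap behind. Let $G(i,j)$ be the time at which ant $i$ enters cell $j-i$. Then $G(i+N,j-M)=G(i,j)$, and we identify these two vertices. Put
$$a(i,j)=\big(G(i,j-1)-G(i-1,j)\big)^+,\qquad s(i,j)=\kappa\,a(i,j),\qquad \kappa=-\ln(1-f).$$
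We call $s$ the *age*. At the $k$-th attempt to enter the cell, it is marked with probability $e^{-s}(1-f)^k$.

Attach to each vertex the following independent variables: $U$, exponential with mean one; $\Lambda$, with $P(\Lambda\ge k)=(1-f)^k$; and $V_1,V_2,\dots$, uniform on $[0,1]$. Let $W(s)$ be the first $k$ for which
$$V_k\le q\qquad\text{or}\qquad (V_k\le Q,\ k\le\Lambda,\ U>s).$$
The dynamics is then exactly
$$G(i,j)=\max\{G(i-1,j),G(i,j-1)\}+w(i,j),\qquad w(i,j)=W_{ij}\big(s(i,j)\big).\tag{1}$$
The function $W(s)$ is nondecreasing. It lies between $W^Q=\min\{k:V_k\le Q\}$ and $W(\infty)$, which are geometric with parameters $Q$ and $q$. Its mean is $m(s)+O(f)$, where
$$m(s)=\frac1q-\Big(\frac1q-\frac1Q\Big)e^{-s}.\tag{2}$$

We call $i$ the row and $j$ the column. The *date* of a vertex is $y=j/L$, computed from its representative with $1\le i\le N$, and we write $s_i(y)=s(i,yL)$. Vertices are generated in order of date, and then of row.

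The *geodesic* from $(i,j)$ is traced backwards: it steps to $(i,j-1)$ if $s(i,j)>0$, and to $(i-1,j)$ otherwise. The increase of $G$ along a directed path is at least the sum of its weights $w$, with equality on a geodesic. We shall often use that **a geodesic, read forwards, enters every row at age zero**.

Finally, $P$ denotes the stationary law of the increments of $G$ and the $W_{ij}$, obtained by averaging over the hops of ant 1. Thus $1/v=E[G(1,j)-G(1,j-1)]$.

## 3 Fundamental diagram for slow evaporation

In this section $L\to\infty$ with $N/L\to\rho$ and $fL\to\lambda\in(0,\infty)$. The TASEP with hopping probability $Q$ has speed [13]
$$v_Q(\rho)=\frac{1-\sqrt{1-4Q\rho(1-\rho)}}{2\rho}.$$
Put $\varphi(\tau)=(\tau-1)/(Q\tau-1)$ for $\tau>1/Q$. Then $\tau_Q=1/v_Q$ solves $(1-\rho)\tau=\rho\varphi(\tau)$. Define
$$\Phi(s)=\lambda\big[(1-\rho)m(s)-\rho\,\varphi(m(s))\big],\qquad 
\rho_s=\max_{s>0}\frac{m(s)-s/\lambda}{m(s)+\varphi(m(s))}\in(0,1).\tag{3}$$

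The function $\Phi$ is strictly increasing, strictly concave and bounded above, and $\Phi(0+)=-\infty$ if $\rho>0$. For $0<\rho<\rho_s$ it has two fixed points $s_-<s_+$. They merge at $\rho_s$, and for $\rho>\rho_s$ we have $\Phi(s)<s$ everywhere. For $\rho=0$ there is one fixed point $s_+$, and we set $s_-=0$. Let
$$v_+(\rho)=1/m(s_+).$$
Since $\Phi$ decreases strictly with $\rho$, so does $s_+$. Hence **$v_+$ is strictly increasing**. Also $\Phi(s_+)>0$ gives $v_+<v_Q$.

Let $\mathcal H^\varepsilon$ be the event that all ages at date 0 are at most $\varepsilon$. Let $\mathcal C^\varepsilon$ be the event that one age is within $\varepsilon$ of $s_+$ and all others are at most $\varepsilon$.

**Theorem 1.** *For all $0<q<Q<1$ and $\lambda>0$ there are densities $0<\rho_0\le\rho_1<\rho_s$ such that the following hold for every sufficiently small $\varepsilon>0$.*

*(i) If $0<\rho<\rho_0$, then $P(\mathcal C^\varepsilon)\to1$ and $v\to v_+(\rho)$.*

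*(ii) If $\rho_1<\rho<1$, then $P(\mathcal H^\varepsilon)\to1$ and $v\to v_Q(\rho)$.*

*(iii) For every $0<\rho<\rho_s$ we have $P(\mathcal H^\varepsilon\cup\mathcal C^\varepsilon)\to1$ and*
$$\frac1v=\frac{p}{v_+(\rho)}+\frac{1-p}{v_Q(\rho)}+o(1),\qquad p=P(\mathcal C^\varepsilon).$$

*In particular, for $f=\lambda/L$ and all large $L$, the speed is a non-monotonic function of $N$.*

The equation $\Phi(s_+)=s_+$ says that $v_+$ is the smaller of the two solutions in $(q,Q)$ of
$$\frac1v=\frac1q-\Big(\frac1q-\frac1Q\Big)\exp\Big[-\frac{\lambda}{v}\Big(1-\rho\,\frac{Q-v^2}{Q-v}\Big)\Big].$$
It describes a cluster of density $(Q-v)/(Q-v^2)$, as behind a slow particle [14], whose leader smells the trace of its last ant. Both the LCA and the ZRP give the leader the arithmetic mean $q+(Q-q)e^{-s}$ of the hopping probabilities. The true speed is the strictly smaller harmonic mean $1/m(s)$, because an ant that finds an unmarked cell keeps facing that same cell.

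### 3.1 Regular trajectories

Put $\gamma(x,\ell)=\big(x+\ell+2\sqrt{(1-Q)x\ell}\,\big)/Q$. Differentiation gives
$$\gamma(x,\ell)\le\varphi(\tau)x+\tau\ell,\quad\text{with equality at }\ell=\frac{(1-Q)x}{(Q\tau-1)^2}.\tag{4}$$

We use Johansson's theorem [11, Thm. 1.1], with the weights shifted by one. Consider the maximal $W^Q$-weight of a directed path across $\lfloor xn\rfloor$ rows and $\lfloor\ell n\rfloor$ columns, where $x,\ell>0$. For large $n$ it differs from $n\gamma(x,\ell)$ by more than $\delta n$ with probability at most $e^{-cn}$, where $c=c(x,\ell,\delta)>0$. This extends uniformly to all rectangles with sides $O(n)$, by monotonicity, continuity of $\gamma$, and Cramér's bound along one path for thin rectangles.

We shall also need modified dynamics. A *control* replaces $s(i,j)$ in (1) by an *effective age* $\hat s(i,j)$ that depends only on earlier vertices. An ant is *raised* where $\hat s>s$. The original model has $\hat s=s$.

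Fix $\rho\in[0,1)$, a large $R$ and a small $\delta$, and consider systems with $|N/L-\rho|,\ |\kappa L-\lambda|,\ 1/L\le\delta$. We include $\rho=0$ in order to treat all small densities at once. A trajectory is *regular* if the following hold at the dates in $[-R,R]$.

- **(R1)** On every segment of a row, $\big|\sum(w-m(\hat s))\big|\le\delta L$.
- **(R2)** In every rectangle with $xL\le N$ rows and $\ell L$ columns, the maximal $W^Q$-weight is within $\delta L$ of $L\gamma(x,\ell)$.
- **(R3)** On every directed path with at most $N$ rows and $L$ columns, $\sum(W(s)-W^Q)\le KL\sqrt{\min(s,1)}$ for all $s\in[\delta,\infty]$.

**Lemma 1.** *There is $K=K(q,Q)$ such that, under any control and for large $L$, regularity fails with probability at most $e^{-cL}$, where $c=c(\delta,R)>0$.*

*Proof.* There are polynomially many segments and rectangles. Up to an error $O(R)$, the sum in (R1) is a martingale whose increments have uniformly exponential tails. Within $N$ consecutive rows the vertex variables are independent, so (R2) follows from Johansson's theorem.

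For (R3), let $\xi\ge0$ be i.i.d. on an $L\times L$ box, and put $z=Ee^{\theta\xi}-1<1$. Expand $\prod(1+(e^{\theta\xi}-1))$ over the subsets of a path. A chain of $k$ vertices is determined by its multisets of rows and columns, so
$$E\exp\Big(\theta\max_{\rm paths}\sum\xi\Big)\le\sum_k\binom{L+k-1}{k}^2z^k\le(1-\sqrt z)^{-2L}.\tag{5}$$
Choose $\theta>0$ small enough that $Ee^{\theta W(\infty)}\le5/4$, and take $\xi=W(s)-W^Q$. This vanishes unless $U\le s$ or $\Lambda<W^Q$, so $z\le\min\{1/4,\,C(s+f)\}$. Apply Markov's inequality for $s=\infty$ and for $s=2^k\delta\le1$, and use monotonicity in $s$. ∎

Choose $\alpha\in(0,1]$ with $(1-q)^{1+\alpha}<(1-Q)^\alpha$. A control has *cost* at most $\beta$ if it acts only at positive dates and always satisfies $|\hat s-s|\le1$ and $\sum|\hat s-s|^{1+\alpha}\le\beta L$.

**Lemma 2.** *Let $F$ and $F'$ be events for the increments of $G$, determined by the dates up to $0$ and up to $R$ respectively, with $P(F)\ge1/L$. Suppose that, under a control of cost at most $\beta$, every regular trajectory in $F$ lies in $F'$. Then $P(F'\mid F)\ge\frac14e^{-C\beta L}$ for large $L$, with $C=C(q,Q)$.*

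*Proof.* Let $\mu_s$ be the law of $W(s)$. Then
$$\mu_{\hat s}-\mu_s=(1-e^{s-\hat s})(\mu_\infty-\mu_s),\qquad \mu_s(k)\ge q(1-Q)^{k-1}.$$
Since $r\ln r-r+1\le C|r-1|^{1+\alpha}$ for $r\ge0$, the relative entropy of $\mu_{\hat s}$ with respect to $\mu_s$ is at most
$$C|\hat s-s|^{1+\alpha}\Big(1+\sum_k\mu_\infty(k)^{1+\alpha}\mu_s(k)^{-\alpha}\Big)\le C|\hat s-s|^{1+\alpha}.$$
By the chain rule, the controlled law $\hat P(\cdot\mid F)$ has relative entropy at most $C\beta L$ with respect to $P(\cdot\mid F)$. Lemma 1 gives $\hat P(F'\mid F)\ge1/2$. The entropy inequality
$$\hat P(F'\mid F)\,\ln\frac1{P(F'\mid F)}\le C\beta L+\ln2$$
completes the proof. ∎

### 3.2 The loose cluster

We now argue deterministically on regular trajectories. Constants $C$ depend only on $q,Q,\lambda,\rho$. We choose $R$ so large that all dates mentioned lie in $[-R+4,R-4]$, and we choose $\delta$ last. In these arguments $o(1)$, also called *negligible*, denotes a quantity that tends to zero with $\delta$, uniformly over regular trajectories. A *bounded* time is one that does not depend on $\delta$, $R$ or $L$.

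**Lemma 3.** *There are a nonincreasing function $D(S)$ and a positive function $\varepsilon(S)$ of $S>0$ such that the following hold.*

*(a) Passage times whose dates differ by at most $D$ differ by at most $C(D+1)L$. In particular $\sum_{i=1}^N s_i(y)\le C$.*

*(b) If ant $i$ is not raised on $[y_0,y)$, then $s_i(y)\le C(s_i(y_0)+\delta)e^{C(y-y_0)}$.*

*(c) Suppose that on $[y-D(S),y)$ we have $\hat s_i\le S$, and ant $i$ is not raised at or after a vertex of age zero. Then $s_i(y)\le\max\{\Phi(S),0\}+o(1)$.*

*(d) Suppose that the geodesic from $(A-1,yL)$ first meets row $A-N$ at date $y'$, that $\hat s_A\ge S$ on $(y',y)$, and that no other ant is raised from date $y'$ on. Then $s_A(y)\ge\Phi(S)-o(1)$, and all other ages are negligible from date $y$ on.*

*(e) Suppose that on $[y-D(S),y)$ we have $\hat s_A\ge S$, and the other ants are not raised and have ages at most $\varepsilon(S)$. Then the geodesic in (d) meets row $A-N$ at a date in this interval. For $\rho=0$ and $S\le1$ one can take $D(S)=C/S$.*

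*Proof.* (a) A vertex whose date exceeds that of $u$ by at least 1 is reached by a directed path from a copy of $u$. It therefore has a larger passage time. Trace the geodesic from either given vertex until its date is at least 1 below that of the other. It covers $O((D+1)L)$ rows and columns, and (R2), (R3) bound its weight. Finally, $\sum_ia(i,j)\le G(N,j)-G(N,j-M)$.

(b) From (1),
$$a(i,j+1)\le\big(a(i,j)+w(i,j)-w(i-1,j+1)\big)^+.\tag{6}$$
Sum this from the last zero of the age, or from $y_0L$ if there is none. By (R1) and $1/Q\le m(s)\le1/Q+s/q$,
$$s_i(y)\le s_i(y_0)+C\delta+\frac CL\sum_{y_0L\le k<yL}s(i,k).$$
Now apply Gronwall's inequality. Note also that (6) and (R1) allow an age to rise by only $o(1)$ per column.

(c) If the age vanishes somewhere in the interval, use (b). Otherwise put $j=yL$ and $k=\lfloor\ell L\rfloor$, where $\ell$ gives equality in (4) for $x=\rho$ and $\tau=m(S)$. We require $D(S)\ge\ell+2$. Then
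$$G(i,j-1)\le G(i,j-M-k)+m(S)(M+k)+o(L),$$
$$G(i-1,j)=G(i+N-1,j-M)\ge G(i,j-M-k)+L\gamma(\rho,\ell)-o(L).$$
Subtract, multiply by $\kappa$, and use (4).

(d) Let the meeting vertex be $(A-N,j-\ell L)$, where $j=yL$. After it, the geodesic enters the row of every other ant at age zero. By (b), these ants have negligible ages from then on. So (R2) and (R3) give
$$G(A-1,j)\le G(A,j-M-\ell L)+L\gamma(\rho,\ell)+o(L).$$
On the other hand, (R1) gives
$$G(A,j-1)\ge G(A,j-M-\ell L)+m(S)(M+\ell L)-o(L).$$
Subtract and use (4).

(e) Write $D=D(S)$ and $\varepsilon=\varepsilon(S)$. If the claim fails, the part of the geodesic with dates at least $y-D$ lies in $N-1$ rows with ages at most $2\varepsilon$. Its weight is at most
$$L\big[\gamma(\rho,D)+K(D+1)\sqrt{2\varepsilon}+o(1)\big].$$
By (a), and (R1) for row $A$, its weight is also at least $(m(S)D-C)L$. Since $\gamma(\rho,D)/D\to1/Q<m(S)$, this is impossible for small $\varepsilon$ and large $D$. For $\rho=0$ we have $\gamma(0,D)=D/Q$, so $D=C/(m(S)-1/Q)$ suffices. ∎

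**Lemma 4.** *(i) Let $\Phi(s)<s$ on $[S',S]$, where $S'>0$. If an uncontrolled ant has age at most $S$ on an interval of length $D(S)$, it keeps this bound. After a bounded time its age stays at most $S'$. If $\Phi(S')<0$, its age then becomes negligible.*

*(ii) Let $\Phi(s)>s$ on $[S,S']$, where $S>0$. Suppose that on an interval of length $D(S)$ we have $\hat s_A\ge S$, and the other ants are uncontrolled with negligible ages. If there is no control afterwards, those ages remain negligible and $s_A$ stays at least $S$. After a bounded time it stays at least $S'$.*

*Proof.* Use Lemma 3(c) for (i) and Lemma 3(d,e) for (ii). Induction on the column preserves the bound. Each further interval of bounded length improves it by half the minimum of $|\Phi(s)-s|$ on the given range. ∎

Both phases are therefore stable. Fix a small $\varepsilon$ and a large $D$. Let $\bar{\mathcal H}_y$ and $\bar{\mathcal C}_y$ be the events that the conditions of $\mathcal H^\varepsilon$, respectively $\mathcal C^\varepsilon$ with one fixed leader, hold throughout $[y-D,y]$.

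If $\rho>0$, then $\Phi(\varepsilon)<0$. By Lemma 3(c), a regular trajectory in $\bar{\mathcal H}_0$ has negligible ages in the next column. If $\rho<\rho_s$, then
$$s_+-\varepsilon<\Phi(s_+-\varepsilon)<\Phi(s_++\varepsilon)<s_++\varepsilon,$$
so Lemma 3(c,d,e) shows that $\bar{\mathcal C}_0$ also extends to the next column.

Let $B$ denote either phase, or their union when both cases apply. By Lemma 1, the probability of leaving $B$ at a given column is at most $e^{-cL}$. This bound does not use stationarity, so each phase, once established, is exponentially long-lived. With stationarity we obtain
$$P(B_0^c\cap B_T)=P(B_0\cap B_T^c)\le TL\,e^{-cL}.\tag{7}$$
Here $c>0$ does not depend on $T$, and (7) holds for all $N/L$ in a neighbourhood of $\rho$.

Combining (7) with Lemma 2 gives the following rule.

> **Selection rule.** Let $F\subset B_0^c$ be determined by the dates up to 0. If a control of cost at most $\beta$, with $C\beta<c$, takes every regular trajectory in $F$ into $B_T$ for a bounded $T$, then $P(F)\to0$.

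Indeed, $P(F)\le\max\{1/L,\ 4TLe^{(C\beta-c)L}\}$.

### 3.3 Coarsening

States with several clusters must still be excluded. We show that they can be removed at arbitrarily small cost.

**Lemma 5.** *Let $0<\rho<\rho_s$. For every small $\eta>0$, a control of cost at most $C\eta^\alpha$ takes every regular trajectory into $\bar{\mathcal H}_T\cup\bar{\mathcal C}_T$, for a bounded $T$.*

*Proof.* Take $\eta<\min\{s_-/8,1/2\}$. The *levels* are the numbers $S\in s_++\eta\mathbb Z$ with $s_--2\eta\le S\le s_+$. There are $n\le C/\eta$ of them, and the lowest is below $s_-$. Put
$$c_1=\lambda m'(s_++1),\qquad T_1=2/c_1,\qquad T_2=C_2/\eta+D(s_+/2),$$
with $C_2$ a large constant. Take $D_1\ge D(s_-/2)$ such that $D_1-T_2$ is a large constant.

*Finding a leader.* By Lemmas 3(a) and 4(i), all ages are at most $s_++\eta$ from date $-D_1$ until a control begins. Call $(A,S)$ a *candidate* at date $y$ if $S$ is a level, $s_A(y)\ge S$, and all effective ages on $[y-D_1,y)$ are at most $S+\eta$.

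Suppose that no candidate appears at the dates in $(0,(n+2)D_1]$. An age at or above a level $S$ is then preceded, within $D_1$, by an age above $S+\eta$. Repeating this $n$ times would give an age above $s_++\eta$. So all ages on $(nD_1,(n+2)D_1]$ are below the lowest level. By Lemma 4(i) they become negligible, and no control is needed.

*The control.* Otherwise, begin a *round* at the first date $y_0>0$ with a candidate $(A,S)$. From the next column on, set $\hat s_A=\max\{s_A,S+2\eta\}$ whenever $s_A\ge S-\eta$. Leave all other ants alone.

- If $S<s_+$, the round ends when some age reaches $S+\eta$. That ant is a candidate at level $S+\eta$ and begins the next round. The control is abandoned if the round outlasts $T_1$.
- If $S=s_+$, the round lasts $T_2$, and then the control stops.

The cost is at most $(3\eta)^{1+\alpha}(nT_1+T_2)\le C\eta^\alpha$.

Only ants with age at least $s_-/2$ are raised. So by Lemma 3(b), an ant that has had age zero stays negligible and is never raised. During a round, all ants other than $A$ have ages at most $S+\eta+o(1)$. For $S<s_+$ this holds by construction. For $S=s_+$ it follows by induction from Lemma 3(c).

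*Growth of the leader's age.* We claim that at each date $y=y_0+d$ of a round, one of the following holds:

- **(I)** $s_A(y)\ge\Phi(S+2\eta)-o(1)$, and all other ages are negligible from date $y$ on;
- **(II)** $s_A(y)\ge S+c_1\eta d-o(1)$.

Since $\Phi(S+2\eta)>S$, both alternatives keep $s_A\ge S-\eta$. Arguing by induction, we may therefore assume $\hat s_A\ge S+2\eta$ on $(y_0,y)$.

Put $j=yL$ and $j_0=y_0L$. If the geodesic from $(A-1,j)$ meets row $A-N$ at a date after $y_0$, then Lemma 3(d) gives (I).

Otherwise, trace the geodesic back to date $y_0-D_1$. Ant $A$ has had positive age throughout this period, so the geodesic stays in rows $A-N,\dots,A-1$. It covers at least $(d+D_1-2)L$ columns, and all effective ages on it are at most $S+\eta+o(1)$.

Read forwards, it begins with a run along one row $i_0$, ending at $(i_0,k)$. The remainder crosses $xL<N$ rows and $\ell L$ columns. It enters each row at age zero, so its ages are negligible and
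$$G(A-1,j)\le G(i_0,k)+L\gamma(x,\ell)+o(L).$$
We now shorten this path by $dL$ columns.

If the initial run has length at least $dL$, leave row $i_0$ that many columns earlier. By (R1) and (R2),
$$G(A-1,j_0)\ge G(i_0,k-dL)+L\gamma(x,\ell)-o(L)\ge G(A-1,j)-m(S+\eta)dL-o(L).$$

If the run is shorter, then $\ell-d\ge D_1-T_2-2$ is large, so
$$\gamma(x,\ell)-\gamma(x,\ell-d)\le d\,\frac{1+(\ell-d)^{-1/2}}{Q}\le m(S+\eta)\,d.$$
The inequality $G(A-1,j_0)\ge G(i_0,k)+L\gamma(x,\ell-d)-o(L)$ then gives the same bound on $G(A-1,j_0)$.

Meanwhile $G(A,j-1)-G(A,j_0-1)\ge m(S+2\eta)dL-o(L)$. Hence
$$s_A(y)\ge s_A(y_0)+\lambda\big[m(S+2\eta)-m(S+\eta)\big]d-o(1),$$
which implies (II).

*End of the argument.* For every level $S<s_+$ we have $\Phi(S+2\eta)>S+\eta$. Indeed, either $S+2\eta\in[s_-,s_+]$, or $S+\eta=s_+$. Both alternatives therefore end such a round within $T_1$, and the last level is reached.

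In the last round, (II) contradicts Lemma 3(a) once $d\ge C_2/\eta$. So during the final interval of length $D(s_+/2)$, all other ages are negligible and $\hat s_A\ge s_+$. After the control stops, Lemma 4(ii) keeps $s_A\ge s_+-\varepsilon$, and Lemma 4(i) brings $s_A$ down to at most $s_++\varepsilon$. ∎

Choose $\eta$ small, and apply the selection rule with $B=\bar{\mathcal H}\cup\bar{\mathcal C}$ and $F=B_0^c$. We obtain
$$P(\bar{\mathcal H}_0\cup\bar{\mathcal C}_0)\to1\qquad(0<\rho<\rho_s).\tag{8}$$

### 3.4 Selection of the phase and the average speed

*Low densities.* Take $\rho=0$ as the reference density and $B=\bar{\mathcal C}$. Let $F$ be the event that all ages at date 0 are at most $\delta$. For small $\sigma>0$, set $\hat s_1=\max\{s_1,\sigma\}$ for a time $D(\sigma)+1\le C/\sigma$. This costs at most $C\sigma^\alpha$.

On $F$ the other ages stay negligible, by Lemma 3(b). Since $\Phi(s)>s$ on $(0,s_+)$, Lemma 4 takes the trajectory into $\bar{\mathcal C}_T$. For small $\sigma$, the selection rule gives $P(F)\to0$ whenever the actual limiting density lies below some $\rho_0>0$. Applying (8) at that density gives $P(\mathcal C^\varepsilon)\to1$ for every $\varepsilon>0$.

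*High densities.* For $\rho>\rho_s$, Lemma 4(i) makes all ages negligible without any control.

Now take $\rho=\rho_s$, with the single fixed point $s_*$, and $B=\bar{\mathcal H}$. Set $\hat s=(1-\eta)s$ for all ants for a time $C/\eta$. Stop if the sum of the ages in a column exceeds the bound of Lemma 3(a), which never happens on a regular trajectory. The cost is at most $C\eta^\alpha$.

Since $\Phi(s)\le s$, Lemma 3(c) reduces any upper bound $S\ge s_*/2$ on the ages by a factor $1-\eta/2$ in each interval of length $D(s_*/4)$. The ages thus fall below $s_*/2$, and Lemma 4(i) makes them negligible. The selection rule gives $P(\bar{\mathcal H}_0)\to1$ for all densities near $\rho_s$. Below $\rho_s$ we have $s_+>s_*$, so this excludes the cluster on some interval $(\rho_1,\rho_s)$. Together with (8), it gives $P(\mathcal H^\varepsilon)\to1$ for every $\varepsilon>0$ and every $\rho>\rho_1$.

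*The speed.* Let $\rho>0$. For an integer $T$, put $X=[G(1,TL)-G(1,0)]/(TL)$, so that $EX=1/v$. The proof of Lemma 3(a), together with (5) for $\xi=W(\infty)$, bounds $EX^2$ uniformly in $L$. By (7) and the results above, with probability tending to one the trajectory is regular and stays in one phase on $[-2,T+2]$.

In the cluster phase the leader always has positive age. So (R1) and Lemma 3(a) give $X=m(s_+)+O(\varepsilon+1/T)$.

In the homogeneous phase, cut the geodesic from $(1,TL)$ to date 0 into strips of $N$ rows. If it covers $xL$ rows and $\ell L$ columns in total, then $\ell+x(1-\rho)/\rho=T+O(1)$. By (R2), (R3) and (4) with $\tau=\tau_Q$,
$$X\le\tau_Q+O(\sqrt\varepsilon+1/T).$$
Conversely, let $\ell$ give equality in (4) for $x=\rho$ and $\tau=\tau_Q$. Crossing $N$ rows and $\ell L$ columns gives, by (R2),
$$G(1,j+M+\ell L)-G(1,j)\ge L\gamma(\rho,\ell)-o(L)=\tau_Q(M+\ell L)-o(L).\tag{9}$$
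Iterating (9) yields $X\ge\tau_Q-O(1/T)$.

By (8), $P(\mathcal C^\varepsilon)$ is asymptotically the same for all small $\varepsilon$. Letting $L\to\infty$, then $T\to\infty$, then $\varepsilon\to0$ proves all the formulas for $v$. The speed increases on $(0,\rho_0)$ and tends to zero as $\rho\to1$, so it is non-monotonic. This proves Theorem 1. ∎

## 4 Thermodynamic limit

If $L\to\infty$ first, the ZRP approximation [4] predicts a plateau at speed $q$ up to the density $\rho_c=(Q-q)/(Q-q^2)$, at which $v_Q=q$. This prediction holds for the model itself.

**Theorem 2.** *Let $N/L\to\rho\in(0,1)$. For every fixed $f\in(0,1)$,*
$$\limsup_{L\to\infty}v\le\min\{q,v_Q(\rho)\}.$$
*Moreover,*
$$\lim_{f\to0}\ \liminf_{L\to\infty}v=\min\{q,v_Q(\rho)\}.$$

*Proof of the upper bound.* Inequality (9) uses only $w\ge W^Q$ and (R2). Taking expectations gives $\limsup v\le v_Q$.

Suppose that $1/v\le\tau<1/q$ along a subsequence. Put $a_j=a(1,j)$, $J_j=G(0,j)-G(0,j-1)$ and $W_j=W_{1j}$. Then
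$$a_{j+1}=\big(a_j+W_j(\kappa a_j)-J_{j+1}\big)^+.$$
We have $EJ_j\le\tau$ and, by symmetry between the ants, $Ea_j\le\tau M/N$. A further subsequence therefore converges in law to a stationary sequence with finite values that obeys the same recursion.

On the ring, $(W_k)_{k\ge j}$ is independent of $(J_k)_{k<j+M}$. In the limit, the i.i.d. sequence $W$ is thus independent of the entire sequence $J$. By Fatou's lemma and the ergodic theorem, the long-run average of $J$ is at most $\tau$ with positive probability.

Choose an integer $b$ with $EW(\kappa b)>\tau$. On that event the sums $\sum_{j=1}^n(W_j(\kappa b)-J_{j+1})$, $n\ge0$, tend to infinity and have a finite infimum $-I$. The variable $W_0(0)$ is unbounded and independent of $J$ and of these sums. So with positive probability we also have $W_0(0)\ge b+I+J_1$. Then $a_j\ge b$ for all $j\ge1$, and $a_j\to\infty$. This contradicts stationarity.

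*Proof of the lower bound.* Let $\tau=\max\{1/q,\tau_Q\}$, so that $\varphi(\tau)\le\tau(1-\rho)/\rho$. Define the *excess* of a directed path as its weight, omitting the first vertex, minus $\tau$ per column step and $\varphi(\tau)$ per row step.

Cut a geodesic into pieces of $b$ steps. A piece starting at $u$ lies in the triangle of vertices reachable from $u$ in $1,\dots,b$ steps. Let $Z_u$ be the sum of $W(\infty)$ over this triangle. On the initial run of the piece the weights are at most $W(\infty)$. Every later run starts at age zero, so by (6) its weights are at most $W(\kappa Z_u)$.

Let $Y_u$ be the positive part of the maximal excess of a $b$-step path from $u$, computed with these upper bounds. It depends only on the triangle. Define $Y^0$ in the same way, with $W^Q$ in place of $W(\kappa Z_u)$.

Fix $\delta>0$. Cramér's bound, Johansson's theorem and (4) give $P(Y^0>\delta b)\le e^{-cb}$ for large $b$. By (5) and the Cauchy–Schwarz inequality, there is a small $\theta>0$, independent of $b$, with $Ee^{\theta Y^0}\le e^{\theta\delta b}+1$. For fixed $b$, dominated convergence gives $Ee^{\theta Y_u}\to Ee^{\theta Y^0}$ as $f\to0$. Choosing first $b$ large and then $f$ small, we get
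$$(b+1)\,Ee^{\theta Y_u}\le e^{2\theta\delta b}.$$

For $n$ pieces ending at a given vertex there are $(b+1)^n$ sequences of starting points. If $N,M>b$, the triangles of one sequence are disjoint, also after the periodic identification, so their $Y_u$ are independent. By Markov's inequality and the Borel–Cantelli lemma, the excess of the geodesic is almost surely at most $3\delta bn$ for all large $n$.

Suppose that the geodesic makes $h$ column steps and $r$ row steps. Its date changes by $(h+rM/N)/L+O(1)$, so its weight is $(h+rM/N)(1/v+o(1))$ as $n\to\infty$. Also $bn=h+r\le(L/M)(h+rM/N)$. Hence
$$\frac1v\le\max\Big\{\tau,\ \varphi(\tau)\frac NM\Big\}+\frac{3\delta L}{M}.$$
The right side tends to $\tau+3\delta/(1-\rho)$, and $\delta$ is arbitrary. ∎

## 5 Conclusions

We have derived the anomalous fundamental diagram from the microscopic rules of the ant-trail model. The main findings are as follows.

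(i) When the pheromone survives for a time comparable to one lap, only two phases occur: a homogeneous flow with speed $v_Q$, and a single loose cluster with speed $v_+$. Coarsening to one cluster, which the LCA assumes, follows from the dynamics.

(ii) At low density the cluster is selected and the speed strictly increases. Its exact value corrects the leader's speed used in both the LCA and the ZRP approximation. The cluster loses to the homogeneous phase strictly before it ceases to exist at $\rho_s$.

(iii) If the ring is made infinite first, the speed never exceeds $q$. As $f\to0$ it tends to $\min\{q,v_Q\}$, with a kink at $\rho_c$.

The proof does not give explicit values of $\rho_0$ and $\rho_1$. Between them it identifies the two phases and their speeds, but not their weights. We expect a single downward-to-upward switch of branches, with a jump from $v_+$ to $v_Q$, but have not proved this. The bi-directional model of [3] is not covered, because the pheromone ahead of an ant then no longer comes from its predecessor alone.
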